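# Axion-like particles in leptonic decays of heavy mesons: QCD corrections and improved limits for the $B_c$

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the amplitude for a heavy quark to emit an axion-like particle (ALP) in the decay $h\to\ell\bar\nu_\ell a$, which has so far been treated at tree level with model wave functions. For the $B_c$ we obtain both form factors through $O(\alpha_s)$ and $O(v^2)$ in nonrelativistic QCD, for arbitrary quark masses and any ALP mass below twice the mass of the emitting quark. The limit of a massless spectator gives the $O(\alpha_s)$ result for $B$ and $D_{(s)}$ mesons. For a light ALP, the corrections raise the $B_c$ rate by about 10% for emission from the $b$ quark and lower it by about 40% for emission from the $c$ quark. They also remove the tree-level cancellation for universal couplings. Combining these rates with radiative quarkonium data, we find $\mathcal B(B_c\to e\bar\nu_e a)<1.4\times10^{-8}$ for a light invisible ALP with independent $b$ and $c$ couplings, and below about $2\times10^{-10}$ for a universal pseudoscalar coupling. These limits are three to four orders of magnitude below the previous ones.

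## I. Introduction

The Peccei–Quinn solution of the strong CP problem predicts a light pseudoscalar, the axion [1]. More general pseudo-Nambu–Goldstone bosons, whose mass $m_a$ is unrelated to their decay constant $f_a$, are called axion-like particles. In the MeV–GeV range, meson decays are among their best probes [2]. Interpreting such searches requires control of the hadronic amplitudes, and QCD factorization has recently been applied to $B\to Ka$ for this purpose [3].

The decay $h\to\ell\bar\nu_\ell a$ of a charged heavy meson probes flavor-conserving couplings at tree level. It was studied with model distribution amplitudes in Refs. [4–6]. Yang, Wang, and Wang [7] used Bethe–Salpeter (BS) wave functions, constrained the couplings with leptonic $B$ and $D_{(s)}$ data, and derived upper limits on $B_c\to\ell\bar\nu_\ell a$. For $m_a<1$ GeV their limits are of order $10^{-4}$ for a coupling to one quark, and $10^{-6}$–$10^{-5}$ for a universal coupling. Altmannshofer, Dror, and Gori [8] showed that the derivative and pseudoscalar forms of the interaction differ by a contact term at the weak vertex. None of these works includes the QCD corrections to emission from the quarks.

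This work goes beyond them in three respects.

1. We compute the form factors through $O(\alpha_s)$ and, for the $B_c$, through $O(v^2)$. The only hadronic inputs are the decay constant and, in the $v^2$ term, the mean squared quark momentum. The method is that used for $B_c\to\gamma\ell\bar\nu$ in Ref. [9]. Hard-photon emission in $B$ decays was treated in Ref. [10].
2. We find the leading nonzero quark contribution for a light ALP with universal couplings. In this case the tree amplitude cancels, as noted in Ref. [6].
3. We constrain the couplings with $\Upsilon\to\gamma a$ and $J/\psi\to\gamma a$. These constraints are known [11–13], but to our knowledge they have not been applied to this decay. They supply most of the numerical gain in the $B_c$ limits.

Section II derives the amplitude and the decay width. Section III gives the limits in the three scenarios of Ref. [7], and Sec. IV is a summary.

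## II. Theoretical Formalism

### A. Tree-level amplitude

With $C_i=c_i/f_a$, we consider both forms of the interaction,

$$
\mathcal L_{\xi=1}=-\frac{\partial_\mu a}{2}\sum_iC_i\,\bar\psi_i\gamma^\mu\gamma_5\psi_i,\qquad
\mathcal L_{\xi=0}=ia\sum_iC_im_i\,\bar\psi_i\gamma_5\psi_i .
\tag{1}
$$

The sums run over charged fermions. As in Ref. [7], the ALP is invisible and has no direct couplings to gauge bosons.

A chiral rotation turns the first form into the second, up to anomaly terms and a phase multiplying the weak operator [8]. The matrix element of this phase term is fixed exactly by $\langle0|\bar q\gamma^\mu(1-\gamma_5)Q|h\rangle=f_hP^\mu$. For a $Q\bar q$ meson of mass $M$ and an ALP of momentum $k$, we therefore write

$$
\begin{aligned}
\mathcal M=-i\frac{G_FV_{qQ}f_h}{\sqrt2}\Big\{&\Big[C_QH_Q^\mu-C_qH_q^\mu-\frac\xi2(C_Q-C_q-C_\ell)P^\mu\Big]\bar u_\ell\gamma_\mu(1-\gamma_5)v_{\bar\nu}\\
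&+C_\ell m_\ell\,\bar u_\ell\gamma_5\frac1{\slashed k_\ell+\slashed k-m_\ell}\slashed P(1-\gamma_5)v_{\bar\nu}\Big\}.
\end{aligned}
\tag{2}
$$

Here $H^\mu$ describes emission through the pseudoscalar vertex. By parity it involves only the vector current. By charge conjugation, $H_q$ is $H_Q$ with the two quark masses exchanged.

Let the emitter have mass $m_1$ and the spectator mass $m_2$. With $P=Mv$, define

$$
p=m_1v,\quad p'=p-k,\quad q=P-k,\quad E=v\cdot k,\quad \Delta=m_1^2-p'^2=2m_1E-k^2 .
$$

We assume $m_a<2m_1$, so that $\Delta>0$.

When $E$ is large compared with the binding scale, the intermediate quark is far off shell. The amplitude then factorizes into short-distance coefficients and local matrix elements of nonrelativistic QCD [14]. The leading matrix element is the one that also determines $f_h$, so it cancels in $H^\mu$. The soft region, where this expansion fails, has little weight: for a light ALP, $E<0.5$ GeV holds about 3% of the tree-level $B_c$ rate.

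We contract with an arbitrary vector $e_\mu$ and move the $\gamma_5$ of the ALP vertex next to the spin-singlet projector. Each Dirac chain then becomes $\langle\Gamma\rangle=\frac14{\rm Tr}[\Gamma(1-\slashed v)]$, and

$$
e\cdot H=\frac{Mm_1}{\Delta}\,\mathcal A,\qquad
\mathcal A_{\rm tree}=-\langle\slashed e(\slashed p'+m_1)\rangle=e\cdot k .
\tag{3}
$$

### B. One-loop correction

The short-distance coefficient is the on-shell amplitude at zero relative momentum, evaluated in dimensional regularization [15]. In this subsection $M=m_1+m_2$. We use Feynman gauge, pole masses, and an anticommuting $\gamma_5$. Diagrams with the ALP on a closed quark loop need two gluons, so for a color-singlet pair they start at $\alpha_s^2$.

We use the abbreviations

$$
\hat\alpha=\frac{\alpha_s}{3\pi},\quad L=\frac1\epsilon+\ln\frac{\mu^2}{m_1^2},\quad
\lambda=\ln\frac{m_1^2}{m_2^2},\quad z=\frac{\Delta}{m_1^2},\quad
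\int_l=\mu^{2\epsilon}e^{\epsilon\gamma_E}\!\int\frac{d^{4-2\epsilon}l}{i\pi^{2-\epsilon}},
$$

and the denominators

$$
D_0=l^2,\quad D_1=l^2+2m_1v\cdot l,\quad D_2=l^2-2m_2v\cdot l,\quad D_3=l^2+2p'\cdot l-\Delta .
$$

There are four diagrams: the internal self-energy ($S$), the ALP vertex ($V$), the weak vertex ($W$), and the box ($B$). With $s=l+p'$, their contributions to $\mathcal A/\hat\alpha$ are

$$
\begin{aligned}
\mathcal A_S&=\frac1\Delta\Big\langle\slashed e(\slashed p'+m_1)\Big[\int_l\frac{\gamma^\alpha(\slashed s+m_1)\gamma_\alpha}{D_0D_3}-m_1(3L+4)\Big](\slashed p'+m_1)\Big\rangle,\\
\mathcal A_V&=-\int_l\frac{\langle\slashed e(\slashed p'+m_1)\gamma^\alpha(\slashed s+m_1)(2p_\alpha+\slashed l\gamma_\alpha)\rangle}{D_0D_1D_3},\\
\mathcal A_W&=\int_l\frac{N_W}{D_0D_2D_3},\qquad N_W=\langle(\gamma^\alpha\slashed l-2m_2v^\alpha)\slashed e(\slashed s+m_1)\gamma_\alpha\slashed k\rangle,\\
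\mathcal A_B&=\Delta\int_l\frac{N_B}{D_0D_1D_2D_3},\qquad N_B=\langle(\gamma^\alpha\slashed l-2m_2v^\alpha)\slashed e(\slashed s+m_1)(2p_\alpha+\slashed l\gamma_\alpha)\rangle .
\end{aligned}
\tag{4}
$$

The mass in the ALP vertex and the two external legs give $-(6L+8+\frac32\lambda)\,e\cdot k$. We also divide by the correction to the decay constant, $1+\hat\alpha[3(m_1-m_2)\lambda/(2M)-6]$ [16]. Together these contribute

$$
\mathcal A_Z=-(6L+2+3m_1\lambda/M)\,e\cdot k .
\tag{5}
$$

**Scalar integrals.** Write $[ij\cdots]=\int_l(D_iD_j\cdots)^{-1}$ and

$$
Q_0=wm_1^2-w\bar wp'^2,\quad Q_1=m_1^2-w\bar wk^2,\quad Q_2=wm_1^2+\bar wm_2^2-w\bar wq^2,
$$

where $\bar w=1-w$. Feynman parameters give $[i3]=L+b_i$, $[01]=L+2$, and $[02]=L+2+\lambda$, with

$$
\{b_i,b_i'\}=-\int_0^1dw\,\{1,w\}\ln\frac{Q_i}{m_1^2},\qquad
T_i\equiv[0i3]=-\int_0^1dw\,\frac{\ln[Q_i/(w\Delta)]}{Q_i-w\Delta}\quad(i=1,2).
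\tag{6}
$$

The remaining integrals are reduced with

$$
MD_0=m_2D_1+m_1D_2,\qquad 2m_2v\cdot l=D_0-D_2,\qquad 2k\cdot l=D_1-D_3-\Delta .
\tag{7}
$$

The first relation gives

$$
[123]=\frac{m_1T_1+m_2T_2}{M},\qquad [012]=-\frac{L-2+m_1\lambda/M}{2m_1m_2}.
$$

The scalar box enters through the finite combination $\Phi=[012]+\Delta[0123]$. Let $t=m_1$ or $-m_2$ label $D_1$ or $D_2$. Equation (7) gives $M\Phi=\sum_t|t|\Phi_t$, with $\Phi_t=[0^2t]+\Delta[0^2t3]$.

Set $\rho_t=\Delta+2t(m_1-E)$. Integration by parts in $[0t3]$, with the vectors $l$, $l+tv$, and $l+p'$, gives up to $O(\epsilon)$

$$
\begin{aligned}
&\Delta[0t3^2]=-[t^23]-[t3^2]=\int_0^1\frac{dw}{Q_t}\equiv h_t,\\
&[0^23]+[03^2]+2t^2[0t^23]+\rho_t[0t3^2]=0,\\
&\Phi_t+[0t^2]+\rho_t[0t^23]+2m_1^2[0t3^2]=0 .
\end{aligned}
\tag{8}
$$

The two-point integrals in these relations are elementary:

$$
\begin{gathered}
[0t^2]=\frac{L+\lambda_t}{2t^2},\qquad[0^23]+[03^2]=\frac{L-2\ln z}{\Delta},\\
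(\rho_t^2-4m_1^2t^2)h_t=2s_t(b_t-2)+(\rho_t-2t^2)\lambda_t ,
\end{gathered}
$$

where $\lambda_t=\ln(m_1^2/t^2)$, and $s_t=k^2$ or $q^2$ respectively. Solving Eq. (8) and summing over $t$, we find

$$
M\Delta\,\Phi=-(M-E)\lambda-\frac{M\Delta\ln z}{m_1m_2}+\frac{k^2(b_1-2)}{m_1}+\frac{q^2(b_2-2)}{m_2}.
\tag{9}
$$

**Vector integrals.** The two-point integrals are

$$
\begin{gathered}
\int_l\frac{l}{D_0D_3}=-p'\Big(\frac L2+b_0'\Big),\qquad
\int_l\frac{l}{D_0D_2}=\frac{m_2v}{2}(L+1+\lambda),\\
\int_l\frac{l}{D_2D_3}=m_2v(L+b_2)-q\Big(\frac L2+b_2'\Big).
\end{gathered}
$$

For $I_3=\int_ll/(D_0D_2D_3)$ and $I_4=\int_ll/(D_0D_1D_2D_3)$, Eq. (7) gives

$$
\begin{aligned}
2v\cdot I_3&=\delta\equiv(b_2-b_0)/m_2,& 2k\cdot I_3&=K\equiv M\delta+b_0-2-\lambda-\Delta T_2,\\
2v\cdot I_4&=(T_2-T_1)/M,& 2k\cdot I_4&=T_2-\Phi .
\end{aligned}
$$

Decomposing $I_{3,4}$ along $v$ and $k$, the coefficients of $k$ are

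$$
\beta_3=\frac{E\delta-K}{2(E^2-k^2)},\qquad
\beta_4=\frac{E(T_2-T_1)/M-T_2+\Phi}{2(E^2-k^2)} .
\tag{10}
$$

**The diagrams.** Define $\sigma=2b_0+2b_0'-5$. The self-energy gives

$$
\mathcal A_S=-\Big(L-1+2b_0-2b_0'+\frac{2m_1^2\sigma}{\Delta}\Big)e\cdot k+m_1\sigma\,e\cdot v .
\tag{11}
$$

In $\mathcal A_V$, the chain $\gamma^\alpha(\slashed s+m_1)(2p_\alpha+\slashed l\gamma_\alpha)$ reduces to $2D_1+2D_3-2k^2-2m_1\slashed k-2\epsilon l^2$. Hence

$$
\mathcal A_V=\big[4L+2b_0+2+(4m_1^2-2k^2)T_1\big]e\cdot k-2m_1\Delta T_1\,e\cdot v .
\tag{12}
$$

Up to $O(\epsilon)$ terms that multiply finite integrals, the box trace is

$$
\begin{aligned}
N_B={}&e\cdot k\,[4m_1m_2+2(m_2-m_1)v\cdot l-4l^2]+2M(e\cdot v\;k\cdot l-E\,e\cdot l)\\
&+D_1(4e\cdot l-2m_2e\cdot v).
\end{aligned}
\tag{13}
$$

The first line integrates to

$$
\begin{aligned}
\mathcal A_B'={}&\Big\{2L-4+\frac{2m_1\lambda}{M}+4m_1m_2\Phi-\frac\Delta M\big[(3m_1+m_2)T_1+(m_1+3m_2)T_2\big]\Big\}e\cdot k\\
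&+2M\Delta\beta_4\,(k^2e\cdot v-E\,e\cdot k).
\end{aligned}
\tag{14}
$$

The second line has the denominators of the weak vertex, so we add it to $N_W$. In four dimensions,

$$
\begin{aligned}
N_W+\Delta(4e\cdot l-2m_2e\cdot v)={}&[4\Delta-2ME-2(D_1-D_3)]\,e\cdot l\\
&+[D_1+D_2-4m_2(m_1-E)]\,e\cdot k\\
&+(m_2-m_1)(D_1-D_3-\Delta)\,e\cdot v .
\end{aligned}
$$

The $O(\epsilon)$ part of $N_W$ adds $-e\cdot k$ after integration. The result is

$$
\begin{aligned}
\mathcal A_W'={}&[L-1+M\delta+2b_0-4m_2(m_1-E)T_2]\,e\cdot k+\frac{2(Mb_2'-m_1b_0')}{m_2}\,e\cdot q\\
&+[2m_1b_0'-2Mb_2+m_2(1+\lambda)+(m_2-m_1)K]\,e\cdot v\\
&+(2\Delta-ME)[\delta\,e\cdot v+2\beta_3(e\cdot k-E\,e\cdot v)] .
\end{aligned}
\tag{15}
$$

**Result.** The coefficients of $L$ in Eqs. (5), (11), (12), (14), and (15) are $-6,-1,4,2,1$. All poles therefore cancel, which confirms factorization at this order. The sum is

$$
\mathcal A=e\cdot k+\hat\alpha\,(X\,e\cdot k+Y\,e\cdot v+Z\,e\cdot q),
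\tag{16}
$$

with

$$
\begin{aligned}
X={}&1+\sigma\Big(1-\frac2z\Big)-\frac{m_1\lambda}{M}+M\delta+(4m_1^2-2k^2)T_1-4m_2(m_1-E)T_2+4m_1m_2\Phi\\
&-\frac\Delta M\big[(3m_1+m_2)T_1+(m_1+3m_2)T_2\big]+(4\Delta-2ME)\beta_3-2M\Delta E\beta_4,\\
Y={}&m_1(\sigma+2b_0'-2\Delta T_1)-2Mb_2+m_2(1+\lambda)+(m_2-m_1)K\\
&+(2\Delta-ME)(\delta-2E\beta_3)+2M\Delta k^2\beta_4,\\
Z={}&2(Mb_2'-m_1b_0')/m_2 .
\end{aligned}
\tag{17}
$$

This result passes three independent checks.

1. **Vector Ward identity.** For $m_1=m_2$, $q\cdot H$ is a contact term fixed by $f_h$. This requires $\Delta X+(M-E)Y+q^2Z=0$ for all $E$ and $k^2$. Substituting Eq. (17), the coefficients of $T_1$, $T_2$, $\Phi$, and $b_2$ vanish separately. The rest cancels through $2p'^2b_0'=m_1^2-\Delta b_0$.

2. **Soft limit.** For $k^2=0$ and $E\to0$, the Coulomb terms proportional to $E^{-1/2}$ cancel, leaving $X-Z\to-4$ and $Y+MZ\to4E$. Thus $\mathcal A\to E\,e\cdot v+(1-4\hat\alpha)(e\cdot k-E\,e\cdot v)$. The first term is uncorrected, as the axial Ward identity demands. The second is the vector-meson pole, whose residue must be the product of $f_{h^*}/f_h=1-2\hat\alpha$ and the zero-recoil axial coupling $1-2\hat\alpha$ [17].

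3. **ALP at rest.** For $k=Ev$, partial fractions reduce $T_1$ and $T_2$ to two-point integrals. Equation (9) then makes the numerator of $\beta_4$ vanish, as regularity requires.

### C. Relativistic correction

Give the quarks momenta $E_1v+\kappa$ and $E_2v-\kappa$, with $v\cdot\kappa=0$ and $\kappa^2=-\mathbf p^2$. Let $A_i=E_i+m_i$. The projector $1-\slashed v$ is replaced by

$$
(A_1A_2+\mathbf p^2)-(A_1A_2-\mathbf p^2)\slashed v+(A_1-A_2)\slashed\kappa+(A_1+A_2)\slashed\kappa\slashed v .
$$

The decay constant is proportional to $A_1A_2-\mathbf p^2$. The emission amplitude is proportional to

$$
\frac{(A_1A_2+\mathbf p^2)\,e\cdot k+(A_1+A_2)(e\cdot v\;k\cdot\kappa-E\,e\cdot\kappa)}{2E_1E+2k\cdot\kappa-k^2}.
$$

Expanding the ratio to second order and averaging over the direction of $\mathbf p$ gives

$$
\delta\mathcal A=\langle\mathbf p^2\rangle\Big\{\Big[\frac1{2m_1m_2}-\frac E{m_1\Delta}+\frac{4(E^2-k^2)}{3\Delta^2}\Big]e\cdot k-\frac{M(E\,e\cdot k-k^2e\cdot v)}{3m_1m_2\Delta}\Big\}.
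\tag{18}
$$

For $k^2=0$ this is a constant rescaling,

$$
\delta\mathcal A=\eta\,e\cdot k,\qquad \eta=\langle\mathbf p^2\rangle\frac{m_1-m_2}{3m_1^2m_2}.
\tag{19}
$$

### D. Decay width

For massless leptons $e\cdot q=0$, so only $R=X+Y/M$ contributes. Take also $m_a=0$, and define $x=2E/M$, $r=m_1/M$, and $\bar r=1-r$, so that $z=x/r$.

In units $M=1$, we have $\Delta T_1=\Lambda\equiv{\rm Li}_2(1-z)-\pi^2/6$. Differentiating Eq. (6) and integrating by parts in $w$ gives

$$
\frac{d(\bar rxT_2)}{dx}=-\frac{\ln z}{r-x}-\int_0^1\frac{w\,dw}{Q_2}.
$$

It follows that $\bar rxT_2=-\Lambda-W$. We also have $b_2=2+\bar r\lambda-U$. The two new functions are

$$
\begin{aligned}
U&=\int_0^1dw\,\ln\Big[1+\frac{xw\bar w}{(w-\bar r)^2}\Big]=\bar r\lambda-\sum_\pm\frac{1-y_\pm}{y_\pm}\ln(1-y_\pm),\\
W&=\int_0^1\frac{dw}{\bar w}\ln\Big[1+\frac{xw\bar w}{(w-\bar r)^2}\Big]=2\,{\rm Re}\,{\rm Li}_2(1/r)-\sum_\pm{\rm Li}_2(y_\pm),
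\end{aligned}
$$

where $y_\pm$ are the roots of $r^2y^2+(x-2r)y+1-x=0$. Equation (17) now becomes

$$
\begin{aligned}
R(x,r)&=-2+\sigma\Big(1+2r-\frac2z\Big)-\frac{2z\ln z}{1-z}+\frac{4r(1-x)}{x}\Lambda+2(3r-1)G,\\
G&=\lambda+\frac1{\bar r}\Big[2\ln z+\frac{2(1-x)U-(2r-x)(\Lambda+W)}{x}\Big],\\
\sigma&=-\frac z{1-z}+\frac{z(2-3z)}{(1-z)^2}\ln z .
\end{aligned}
\tag{20}
$$

The standard semileptonic formula $d\Gamma/dq^2=G_F^2|V_{qQ}|^2|\mathbf k|^3f_+^2/(24\pi^3)$ then gives

$$
\frac{d\Gamma}{dx}=2x\,\Gamma_0\Big[C_QN_Q-C_qN_q-\frac{\xi x}{2}(C_Q-C_q-C_\ell)\Big]^2,\qquad
\Gamma_0=\frac{G_F^2|V_{qQ}|^2f_h^2M^5}{1536\pi^3},
\tag{21}
$$

with $N=1+\hat\alpha R+\eta$ evaluated for each emitter.

**Heavy–light mesons.** At leading power in $\Lambda_{\rm QCD}/m_Q$, both heavy-quark emission and $f_h$ match onto the same local heavy–light current. The spectator mass acts only as an infrared regulator, so their ratio is the limit $r\to1$ of Eq. (20). The logarithms of $m_2$ cancel, $G\to-x\ln x/(1-x)$, and

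$$
R(x,1)=-\frac x{1-x}-\Big[3+\frac1{(1-x)^2}\Big]\ln x+\frac{4(1-x)}{x}\Big[{\rm Li}_2(1-x)-\frac{\pi^2}6\Big].
\tag{22}
$$

Expanding in powers of $1-x$ gives $\int_0^1xR\,dx=\frac74-\frac{\pi^2}6$ and $\int_0^1x^2R\,dx=\frac{94}{27}-\frac{\pi^2}3$. For a coupling to the heavy quark alone,

$$
\frac{\Gamma}{C_Q^2\Gamma_0}=1+\hat\alpha\Big(7-\frac{2\pi^2}3\Big)\quad(\xi=0),\qquad
\frac{\Gamma}{C_Q^2\Gamma_0}=\frac{11}{24}+\frac{\hat\alpha}{27}\quad(\xi=1).
\tag{23}
$$

In this equation, $\xi=0$ is understood to include the anomaly term from the chiral rotation, so that the heavy-quark loop decouples from soft gluons. Power corrections are omitted and may be sizable for charm.

**Massive leptons.** We treat the $\tau$ channel at tree level, with $\xi=0$ and $m_a=0$. Let $\rho=m_\tau^2/M^2$ and $u=m_\tau^2/q^2$. For quark emission, the spectrum in Eq. (21) acquires the factor $(1-u)^2(1+2u)$. For lepton emission, the spectrum in $y=(k_\ell+k)^2/M^2$ is $6\rho(1-y)^2(1-\rho/y)\,C_\tau^2\Gamma_0$. In units of $C^2\Gamma_0$, the integrated widths for the $B_c$ are

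$$
\begin{aligned}
\text{one quark:}&\quad 1-6\rho+3\rho^2+2\rho^3-6\rho^2\ln\rho=0.64,\\
\text{lepton:}&\quad\rho\,(2+3\rho-6\rho^2+\rho^3+6\rho\ln\rho)=0.079 .
\end{aligned}
\tag{24}
$$

**Massive ALPs.** Let $\zeta=m_a^2/M^2$. For massless leptons, the tree-level width for emission from one quark satisfies

$$
\frac{\Gamma}{C^2\Gamma_0}=2\int_{2\sqrt\zeta}^{1+\zeta}dx\,\frac{(x^2-4\zeta)^{3/2}}{(x-\zeta/r)^2}
\le\frac{\varphi(\zeta)}{1-m_a^2/(4m_1^2)},\qquad\varphi=1-\zeta^2+2\zeta\ln\zeta .
\tag{25}
$$

The inequality follows from the identity

$$
\Big(x-\frac\zeta r\Big)^2-\Big(1-\frac{\zeta}{4r^2}\Big)(x^2-4\zeta)=\zeta\Big(\frac{x}{2r}-2\Big)^2\ge0
$$

and from $2\int dx\sqrt{x^2-4\zeta}=\varphi$.

## III. Numerical Results

We take $M=6.2745$ GeV and $\tau_{B_c}=0.510$ ps [18], $|V_{cb}|=0.0411$, and $f_{B_c}=0.434$ GeV [19]. These give

$$
\tau_{B_c}\Gamma_0=6.85\times10^{-9}\ {\rm TeV}^2 .
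$$

For the corrections we choose $m_b=3m_c=4.71$ GeV, $\alpha_s=0.25$, and the typical potential-model value $\langle\mathbf p^2\rangle=0.9$ GeV$^2$. Then $\eta_b=0.027$ and $\eta_c=-0.081$. Table I lists the one-loop function.

**Table I.** Values of $R(x,r)$ from Eqs. (20) and (22).

| $x$ | 0 | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| heavy–light, $r=1$ | −4 | −1.71 | −0.40 | 0.63 | 1.50 |
| $b$ in $B_c$, $r=3/4$ | −4 | −0.89 | 0.36 | 1.30 | 2.07 |
| $c$ in $B_c$, $r=1/4$ | −4 | −5.02 | −5.19 | −5.26 | −5.29 |

We integrate Eq. (21) with Boole's rule on these five points. As a test, the rule gives $\int2xR(x,1)\,dx=0.212$, compared with the exact value $0.210$. For $\ell=e,\mu$ and $\xi=0$ we obtain

$$
\mathcal B(B_c\to\ell\bar\nu_\ell a)=6.85\times10^{-9}\ {\rm TeV}^2\,\big(1.105\,C_b^2+0.609\,C_c^2-1.641\,C_bC_c\big).
\tag{26}
$$

At tree level the bracket is $(C_b-C_c)^2$. Varying $\alpha_s$ by $0.05$ and $\langle\mathbf p^2\rangle$ by 30% changes the first coefficient by about 2% and the second by about 10%.

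To constrain the couplings we use the radiative width of a vector quarkonium $V$ [13],

$$
\Gamma(V\to\gamma a)=\frac{\alpha e_Q^2M_V^3}{24}\Big(1-\frac{m_a^2}{M_V^2}\Big)C_Q^2\tilde F_V^2 .
\tag{27}
$$

For the $J/\psi$, lattice QCD gives $\tilde F\simeq0.20$ at $m_a=0$, increasing with $m_a$ [13]. We use the lower value $0.19$.

For the $\Upsilon(1S)$, the tree value is $2f_\Upsilon/M_\Upsilon=0.143$, with $f_\Upsilon=0.677$ GeV [19]. The one-loop correction lowers it by at most 11% for $\alpha_s=0.2$ [13, 20]. To allow for higher orders, we instead apply the 25% reduction that the lattice finds for charmonium, and use $\tilde F=0.107$.

With total widths of 54.0 keV and 92.6 keV, the branching fractions of the $\Upsilon$ and $J/\psi$ at $m_a=0$ are $6.06\,C_b^2$ and $1.565\,C_c^2$, with $C$ in GeV$^{-1}$. The experimental limits at 90% C.L. are:

- $\mathcal B(\Upsilon\to\gamma a)<4.5\times10^{-6}$ for $m_a<8$ GeV [18, 21];
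- $\mathcal B(J/\psi\to\gamma a)<7.0\times10^{-7}$ at $m_a=0$, and $<1.7\times10^{-6}$ throughout $m_a<1.2$ GeV [18, 22].

For a light ALP they imply

$$
|C_b|<0.86\ {\rm TeV}^{-1},\qquad|C_c|<0.67\ {\rm TeV}^{-1}.
\tag{28}
$$

The corresponding constraints in Ref. [7] are of order $10^2$ TeV$^{-1}$. Table II compares the resulting $B_c$ limits, which we now derive.

**Table II.** Upper limits on $\mathcal B(B_c\to\ell\bar\nu_\ell a)$ for a light ALP with $\xi=0$. The $\tau$ column is at tree level.

| Scenario | $\ell=e,\mu$ | $\ell=\tau$ | Ref. [7] |
|---|---|---|---|
| 1, $b$ quark | $5.6\times10^{-9}$ | $3.2\times10^{-9}$ | $\sim10^{-4}$ |
| 1, $c$ quark | $1.9\times10^{-9}$ | $2.0\times10^{-9}$ | $\sim10^{-4}$ |
| 2 | $1.4\times10^{-8}$ | $1.0\times10^{-8}$ | $\gtrsim10^{-4}$ (contains scenario 1) |
| 3 | $2.3\times10^{-10}$ | $1.1\times10^{-8}$ | $\sim10^{-6}$ ($e,\mu$), $\sim10^{-5}$ ($\tau$) |

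### A. Scenario 1

Here the ALP couples to a single quark. The first two rows of Table II follow from Eqs. (24), (26), and (28). The $e$ and $\mu$ limits also hold for $\xi=1$, because $0<N-x/2\le N$ for both quarks.

For $\ell=e,\mu$, Eqs. (25) and (27) extend the limits to finite $m_a$ at tree level. At fixed quarkonium branching fraction, the limit is multiplied by at most

$$
\frac{\varphi(\zeta)}{[1-m_a^2/(4m_Q^2)]\,(1-m_a^2/M_V^2)} .
$$

For the $b$ quark, $\varphi\le1-\zeta$ and the denominator exceeds $1-0.9\zeta$, so this factor never exceeds one. The tree-level limit $5.1\times10^{-9}$ therefore holds for every kinematically allowed $m_a$. In contrast, the $e$ and $\mu$ limits of Ref. [7] grow without bound at large $m_a$.

For the $c$ quark, the factor is below 1.05 when $m_a<1.2$ GeV. The limit over this whole range is $7.8\times10^{-9}$.

The same couplings restrict the heavy–light modes. With the CKM elements and decay constants of Ref. [7], Eq. (23) gives $\mathcal B(B\to\mu\bar\nu a)\lesssim1\times10^{-11}$ and $\mathcal B(D_s\to e\bar\nu a)\lesssim2\times10^{-9}$. Both are far below the present experimental sensitivity.

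A coupling to the charged lepton alone involves no hadronic input beyond $f_h$. We do not improve the limits for that case.

### B. Scenario 2

Here the ALP couples to quarks with independent $C_b$, $C_c$, and light-quark couplings. To the order considered, the light-quark couplings enter neither Eq. (26) nor Eq. (27), so no scan over them is needed.

The maximum of Eq. (26) occurs when $C_b$ and $C_c$ saturate Eq. (28) with opposite signs. This gives the third row of Table II. For $\ell=e,\mu$ and any $m_a<1.2$ GeV, adding the two tree amplitudes coherently gives the limit $2.6\times10^{-8}$.

### C. Scenario 3

Here all charged fermions have the same coupling $C$. For $m_a=0$, the two tree-level quark amplitudes cancel, and the remainder is

$$
N_b-N_c=\hat\alpha\big[R(x,\tfrac34)-R(x,\tfrac14)\big]+\langle\mathbf p^2\rangle\frac{m_b^2-m_c^2}{3m_b^2m_c^2}.
\tag{29}
$$

The two terms have the same sign, and the radiative one is the larger over most of the spectrum. It is absent from tree-level wave-function calculations.

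For $\ell=e,\mu$ and $\xi=0$, Eq. (21) gives $\Gamma=0.074\,C^2\Gamma_0$. The parameter variations above change this by about 35%. With $|C|<0.67$ TeV$^{-1}$, the limit is $2.3\times10^{-10}$.

For $\xi=1$, the lepton contact term adds $x/2$ to Eq. (29). Then $\Gamma=0.39\,C^2\Gamma_0$, and the limit is $1.2\times10^{-9}$. The two forms of the interaction thus differ by a factor of five in this scenario.

For the $\tau$ entry in Table II we do not use the cancellation, and instead add the three tree amplitudes coherently using Eq. (24).

A universal coupling is also constrained by the $\Upsilon$ data at masses beyond the range of the $J/\psi$ search. Since $\varphi\le1-4\zeta$ for $\zeta\le e^{-2}$, Eq. (25) gives the tree-level limit $2.1\times10^{-8}$ for $\ell=e,\mu$, $\xi=0$, and all $m_a<2.3$ GeV.

## IV. Summary

We have calculated ALP emission from heavy quarks in leptonic meson decays beyond tree level. Equations (16)–(18) give both $B_c$ form factors through $O(\alpha_s)$ and $O(v^2)$, without a model wave function. Equations (20)–(23) give closed forms for a light ALP, including the heavy–light limit. The corrections to the heavy–light rate are about 1% or less. They reach about 40% for charm emission in the $B_c$, and they are the leading quark contribution when the couplings are universal.

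Combined with radiative quarkonium data, these rates lower the limits on $B_c\to\ell\bar\nu_\ell a$ by three to four orders of magnitude in all three scenarios with quark couplings. The limits assume that no direct photon coupling cancels the quark amplitude in $V\to\gamma a$. We do not improve the limits for a purely leptonic coupling, or for an independent charm coupling with $m_a>1.2$ GeV. In specific models, loop-induced flavor-changing decays can constrain the couplings further [2, 3], and the rates derived here convert such constraints directly into $B_c$ limits.
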